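\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sfp}{\mathsf p}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
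\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\CI}{\cC^\infty}
\newcommand{\CIc}{\cC^\infty_{\mathrm c}}
\newcommand{\CIdot}{\dot\cC^\infty}
\newcommand{\Ups}{\Upsilon}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pfstep}[1]{\smallskip$\bullet$\ \underline{\textit{#1}}}

\begin{document}

\title[Meromorphic continuation in the 0-calculus]{Meromorphic continuation for general elliptic families in the 0-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Mazzeo--Melrose continuation theorem for arbitrary holomorphic families of elliptic 0-pseudodifferential operators. These may be non-self-adjoint systems of any order, with indicial roots which vary and cross along the boundary. The inverse continues meromorphically as long as the indicial roots are nonresonant and the reduced normal operators have no outgoing null solutions. Where only the second condition fails, the continuation meets a natural boundary. As an application, we obtain expansions to all orders at timelike infinity for nontrapping wave systems with an arbitrary matrix of decay rates at null infinity.
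\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the analytic continuation, in a parameter, of inverses of elliptic operators in the 0-calculus. Background on the calculus can be found in \cite{MM,Maz,Hin}; the results from elliptic theory that we rely on are stated in \S\ref{SsK}.

Let $X$ be a compact manifold of dimension $n\geq 2$ with boundary $Y$. Fix a collar $[0,2)_x\times Y_y$, and extend $x$ to a boundary defining function. The algebra $\Diff_0$ is generated near $Y$ by $x\pa_x$ and $x\pa_y$, and $\Psi_0$ denotes its microlocalization. Mazzeo and Melrose \cite{MM} introduced $\Psi_0$ in order to continue the resolvent of an asymptotically hyperbolic Laplacian through the continuous spectrum; see also \cite{Gui}. Their theorem has since been extended one class of operators at a time: to variable curvature at infinity by Borthwick \cite{Bor}, to Dirac operators \cite{GMP}, and, for even metrics, to Laplacians on forms and on symmetric tensors \cite{VasF,Had}. These proofs use either an explicit model resolvent or Vasy's extension across the boundary \cite{Vas}, which needs evenness.

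The general elliptic theory of Mazzeo \cite{Maz}, Lauter \cite{Lau}, and Hintz \cite{Hin} needs neither. However, it inverts operators on weighted spaces, and thus always selects the indicial roots to the right of a vertical line. This ceases to be the analytic continuation once roots from the two sides overtake each other. Hintz accordingly points out that the continuation lies beyond his parametrix theorem. His motivation comes from wave equations on asymptotically flat spacetimes, where the extension across the boundary is unavailable, and where the continuation is what governs late time asymptotics. We shall construct the continuation in the full generality of \cite{Hin}, and then derive such asymptotics.

Let $E\to X$ be a Hermitian vector bundle, identified in the collar with the pullback of $E|_Y$. We define $L^2$, the 0-Sobolev spaces $H_0^s$, the bilinear pairing $\la\cdot,\cdot\ra$ of sections of $E$ and $E^*$, and transposes $P^t$ using a density equal to $\frac{\dd x}{x}\dd y$ in the collar. We write $\cA^\beta$ for the space of sections which, together with all derivatives along vector fields tangent to $Y$ (b-derivatives), are $O(x^{\beta-\eps})$ for all $\eps>0$. Elements of $\bigcup_\beta\cA^\beta$ are called conormal, and $\cA^\infty=\CIdot$. In a boundary chart, an operator $P\in\Psi_0^m(X;E)$ takes the form
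\begin{equation}
\label{EqIP}
  P u(x,y)=\iint k(x,y,r,Z)\,u(x r,y+x Z)\,\frac{\dd r}{r}\dd Z.
\end{equation}
Here $k$ is smooth in $(x,y)$, has a conormal singularity at $(r,Z)=(1,0)$, and decays rapidly as $r+r^{-1}+|Z|\to\infty$. The \emph{indicial family} and the \emph{reduced normal operator} of $P$ are
\begin{align*}
  I(P,y,z)&=\iint k(0,y,r,Z)\,r^z\,\frac{\dd r}{r}\dd Z, && z\in\C,\\
  \hat N(P,y,\eta)v(t)&=\iint k(0,y,r,Z)\,e^{i t Z\cdot\eta}\,v(t r)\,\frac{\dd r}{r}\dd Z, && |\eta|=1,\ t>0.
\end{align*}
By a \emph{null solution} of $\hat N(P,y,\eta)$ we mean a nonzero element of its kernel which is conormal at $t=0$ and Schwartz at $t=\infty$.

Now let $\Omega$ be a Riemann surface, and let $P(\sigma)\in\Psi_0^m(X;E)$, $\sigma\in\Omega$, be a holomorphic family of operators with elliptic principal symbols. Its indicial roots form the closed set
\[
  \Sigma=\{(\sigma,y,z)\in\Omega\times Y\times\C\colon\det I(P(\sigma),y,z)=0\}.
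\]
We make no assumption on their multiplicities or on their dependence on $y$. Fix a nonincreasing $\chi\in\CIc([0,1))$ which equals $1$ near $0$.

\begin{definition}[Outgoing functions]
\label{DefIOut}
  A \emph{splitting} is a decomposition of $\Sigma$ into disjoint closed sets $\Sigma_+$ and $\Sigma_-$ so that, locally uniformly in $\sigma$, $\Re z$ is bounded below on $\Sigma_+$ and bounded above on $\Sigma_-$. Put $S=\Sigma_++\N_0$, and denote its fibers by $S(\sigma,y)\subset\C$. For fixed $\sigma$, a conormal section $u$ lies in $\cO^\beta$ if its Mellin transform
  \[
    \hat u(y,z)=\int_0^\infty x^{-z}\chi(x)u(x,y)\,\frac{\dd x}{x}
  \]
  extends from $\Re z\ll 0$ to a smooth function on $\{\Re z<\beta,\ z\notin S(\sigma,y)\}$ which is holomorphic in $z$ and, with all $y$-derivatives, decays rapidly as $|\Im z|\to\infty$, locally uniformly in $(y,\Re z)$. We call $u$ \emph{outgoing} if $u\in\cO:=\cO^\infty$. The same definition applies, for fixed $y$, to functions of $t$. For $P^t$ we use the splitting $\Sigma_\pm^t=-\Sigma_\mp$.
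\end{definition}

If the roots do not depend on $y$, then the outgoing solutions of $P u\in\CIdot$ are the polyhomogeneous ones with exponents in $S$. Typically, a splitting is defined by a vertical line at one value of $\sigma$, and elsewhere by following the roots.

\begin{definition}[Regular parameters]
\label{DefIReg}
  We call $\sigma\in\Omega$ \emph{nonresonant} if $S(\sigma,y)\cap\Sigma_-(\sigma,y)=\emptyset$ for all $y$. We call it \emph{regular} if, in addition, none of the operators $\hat N(P(\sigma),y,\eta)$ and $\hat N(P(\sigma)^t,y,\eta)$ has an outgoing null solution.
\end{definition}

For differential operators, this is a condition on ordinary differential equations. A meromorphic family of operators is \emph{finite-meromorphic} if its polar parts have finite rank. Our main result is:

\begin{thm}[Meromorphic continuation]
\label{ThmI}
  The set of regular parameters is open. Let $\Omega_0$ be one of its connected components. Suppose that there are $\sigma_0\in\Omega_0$ and $\alpha\in\R$ so that $\Re\Sigma_-<\alpha<\Re\Sigma_+$ over $\sigma_0$, and so that $P(\sigma_0)\colon x^\alpha H_0^m\to x^\alpha L^2$ is invertible. Then $P(\sigma)^{-1}$ continues from a neighborhood of $\sigma_0$ to a finite-meromorphic family
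  \[
    R(\sigma)\colon\CIdot(X;E)\to\cC^{-\infty}(X;E),\qquad\sigma\in\Omega_0.
  \]
  Its poles are exactly those $\sigma$ for which $P(\sigma)u=0$ has a nonzero outgoing solution. For all other $\sigma\in\Omega_0$, the section $R(\sigma)f$ is the unique outgoing solution of $P(\sigma)u=f$.
\end{thm}

The condition on the reduced normal operators is necessary:

\begin{thm}[Natural boundary]
\label{ThmIN}
  In the setting of Theorem~\ref{ThmI}, let $\sigma_1\in\pa\Omega_0$ be nonresonant. Then on no neighborhood $\cU$ of $\sigma_1$ is there a finite-meromorphic family $\CIdot\to\cC^{-\infty}$ which agrees with $R$ on $\cU\cap\Omega_0$.
\end{thm}

For the scalar Laplacian of a conformally compact metric, the reduced normal operators are Bessel operators and all nonresonant parameters are regular. Theorem~\ref{ThmI} then gives the domain of continuation found in \cite{Bor}. Natural boundaries appear as soon as first order terms are added. On the Poincar\'e disc, consider an operator equal to $\Delta-\frac14+\sigma^2+b(y)x D_y$ near the boundary, where $b\in\CI(\mathbb S^1;\C)$. Then $\Sigma_\pm=\{\frac12\pm\sigma\}$, and the outgoing solution of the reduced normal equation is the Whittaker function $M_{\mp b/2,\sigma}(2 t)$. It decays precisely when
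\[
  \sigma\in-\tfrac12-\N_0\mp\tfrac12 b(y).
\]
Thus $R(\sigma)$ continues from $\Re\sigma\gg 1$ to the exterior of these curves and of $-\frac12\N_0$, and at no nonresonant point does it continue across the curves.

We turn to wave equations. In the forward cone of $(n+1)$-dimensional Minkowski space, the functions $\rho=(t-r)^{-1}$ and $x=(\frac{t-r}{t+r})^{1/2}$ define timelike infinity and null infinity, respectively, near the corner between them. Following Hintz--Vasy \cite{HV}, we consider operators on $[0,1)_\rho\times X$ of the form
\[
  \cW=\cW_0+\rho x\cW'.
\]
Here $\cW'$ is a second order operator built from $\rho\pa_\rho$ and 0-vector fields with smooth coefficients, and $\cW_0$ is dilation-invariant: $\cW_0(\rho^{i\sigma}v)=\rho^{i\sigma}P(\sigma)v$. We assume that
\begin{equation}
\label{EqIW}
\begin{split}
  x^{-i\sigma}P(\sigma)x^{i\sigma}&=\Delta_g-\sigma^2+\sigma A_0+A_1,\qquad A_j\in\Diff_0^j(X;E),\\
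  P(\sigma)&\equiv-(x\pa_x-2 i\sigma)(x\pa_x-p(y))+x^2\Delta_{\gamma_0}\bmod x\Diff_0^2(X;E).
\end{split}
\end{equation}
Here $g$ is an asymptotically hyperbolic metric, equal to $x^{-2}(\dd x^2+\gamma_x)$ in the collar, $\Delta_g\geq 0$ is the Laplacian of a smooth unitary connection, and $p\in\CI(Y;\End E)$ is arbitrary. The rescaled Minkowski wave operator has $p=n-1$. Other matrices $p$ arise for the Einstein equations in generalized harmonic gauges \cite{HV}. We use the splitting $\Sigma_+=\spec p(y)$, $\Sigma_-=\{2 i\sigma\}$, so that $\cO$ is a Fr\'echet space independent of $\sigma$. Let
\[
  \cZ=\{\sigma\in\C\colon 2 i\sigma\in\spec p(y)+\N_0\ \text{for some}\ y\in Y\},
\]
and let $\Omega_0$ be the component of $\C\setminus\cZ$ which contains $\{\Im\sigma\gg 1\}$.

\begin{thm}[Late time asymptotics]
\label{ThmIW}
  Suppose that $g$ is nontrapping. Then $P(\sigma)^{-1}$ continues finite-meromorphically to $\Omega_0$, and its set of poles $\cR$ has bounded intersection with each half plane $\Im\sigma\geq-\Gamma$.

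  Let $u$ be conormal on $[0,1)_\rho\times X$ and supported in $\rho\leq\frac12$, with $\cW u\in\CIdot([0,1)_\rho;\cO)$. Then $u^\sharp(\sigma)=\int\rho^{-i\sigma}u\,\frac{\dd\rho}{\rho}$ continues to an $\cO$-valued meromorphic function on $\Omega_0$, with poles in $\cR-i\N_0$. For every $\Gamma$, we have
  \begin{equation}
  \label{EqIExp}
    u=\frac{1}{2\pi}\int_{c_\Gamma}\rho^{i\sigma}u^\sharp(\sigma)\,\dd\sigma+\rho^\Gamma u_\Gamma,
  \end{equation}
  where all $(\rho\pa_\rho)^j u_\Gamma$ are bounded in $\cO$. Here $c_\Gamma$ is a compact arc with endpoints on $\Im\sigma=-\Gamma$ which passes above the part of $\cZ\cup(\cR-i\N_0)$ in $\Im\sigma\geq-\Gamma$.
\end{thm}

Suppose for instance that the eigenvalues of $p$ are constant. Then $\cZ$ is discrete. For generic $\Gamma$, the integral in~\eqref{EqIExp} may be replaced by finitely many terms $\rho^{i\sigma_j}(\log\rho)^k a_{j k}$, $a_{j k}\in\cO$, plus integrals over arbitrarily small circles around finitely many points of $\cZ$. For scalar waves on Lorentzian scattering spaces, where the extension across the boundary is available, full expansions are due to Baskin--Vasy--Wunsch \cite{BVW}, whose Mellin iteration we follow. High energy estimates for scalar Laplacians without evenness are proved in \cite{MSV,SW}; see also \cite{Hor}.

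The idea behind Theorem~\ref{ThmI} is that the continuation follows from the theory of fully elliptic operators after all, provided that this theory is applied to a different operator. On $x^N L^2$ with $N$ large, $P$ typically has an infinite-dimensional cokernel, since outgoing asymptotics are excluded. We restore them by means of an operator $G$ whose Schwartz kernel is an outgoing formal solution in the left variables. Although $G$ is very singular at the left boundary, $M=P G$ lies in the small calculus. We show that
\[
  P P^*+M M^*=P(P^*+G M^*)
\]
is fully elliptic. Even for differential $P$, this operator is pseudodifferential, and its indicial roots vary. The generality of \cite{Hin} is thus exactly what we need.

Several ingredients have antecedents. Mazzeo \cite{Maz} treats semi-Fredholm problems by passing to $P P^*$, and $G$ plays the role of a potential operator in a boundary problem. For Fredholm theories of such problems see \cite{MV,Usu} in the case of constant roots, and \cite{KM} for first order wedge operators with variable roots. The description of variable asymptotics by contour integrals is due to Schulze; see \cite{SV}. The proof of Theorem~\ref{ThmIN} combines quasimodes with a maximum principle, in the spirit of \cite{TZ}. For the high energy estimate, we combine a formal factorization at $Y$ with radial point arguments as in \cite{Vas}, in the defect measure form used by Burq \cite{Bur}.

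\begin{rmk}[Scope]
  We assert nothing about $R(\sigma)$ at resonant parameters. Already for scalar Laplacians these may be removable or essential singularities \cite{Gui}. Unlike \cite{MM}, we do not describe the Schwartz kernel of $R(\sigma)$ at the front face. In Theorem~\ref{ThmIW}, the conormality of $u$ is a hypothesis; see \cite{HV} for regularity results of this kind.
\end{rmk}

\section{Outgoing functions}

\subsection{Elliptic theory}
\label{SsK}

We use the following results of \cite{Hin}, which hold for operators on bundles by \cite[Remark~1.6]{Hin}. The maps $I$ and $\hat N$ respect products and adjoints. Let $T\in\Psi_0^m$ be elliptic. Then $I(T,y,z)$ is entire and polynomially bounded in vertical strips, and in each strip its inverse exists and is polynomially bounded for large $|\Im z|$ \cite[Lemma~2.15]{Hin}. In particular, the part of $\Sigma$ over a compact set of $(\sigma,\Re z)$ is compact, and therefore nonresonance is an open condition.

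Next, $\hat N(T,y,\eta)$ is an elliptic b-scattering operator which depends continuously on $T,y,\eta$ \cite[Proposition~2.13]{Hin}. Hence an element of $t^\alpha L^2(\frac{\dd t}{t})$ in its kernel has all b-derivatives in this space, and is Schwartz at infinity.

\begin{thm}[{\cite[Proposition~3.1 and Corollary~3.6]{Hin}}]
\label{ThmK}
  Suppose that the elliptic operator $T\in\Psi_0^m$ is \emph{fully elliptic at the weight $\alpha$}. That is, for all $y,\eta$, the matrix $I(T,y,z)$ is invertible on $\Re z=\alpha$, the operator $\hat N(T,y,\eta)$ is injective on $t^\alpha L^2$, and its transpose is injective on $t^{-\alpha}L^2$. Then $\hat N(T,y,\eta)$ is an isomorphism from the corresponding b-scattering Sobolev space onto $t^\alpha L^2$, and $T\colon x^\alpha H_0^m\to x^\alpha L^2$ is Fredholm.
\end{thm}

We also need tangential regularity.

\begin{lemma}[Conormality]
\label{LemmaCon}
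  Let $T\colon x^\alpha H_0^s\to x^\alpha H_0^{s-m}$ be invertible. Suppose that $T$ is a sum of products of elements of $\Psi_0$ and of operators whose kernels are conormal on the 0-double space, with weights $\alpha'>\alpha$, $0$, $\infty$ at the left, front, and right face. Then $T^{-1}\colon\cA^{\alpha+1}\to\cA^\alpha$. This holds with holomorphic parameters as well.
\end{lemma}

\begin{proof}
  Let $F_a$ be a composition of flows, for times $a=(a_1,\ldots,a_j)$, of vector fields tangent to $Y$, lifted to $E$. Then $F_a\times F_a$ lifts to the 0-double space. The conjugate $T_a=F_a^*T(F_a^*)^{-1}$ is thus smooth in $a$ in the stated classes, and hence in operator norm. For $f\in\cA^{\alpha+1}$, it follows that $F_a^*T^{-1}f=T_a^{-1}F_a^*f$ is smooth in $a$ with values in $x^\alpha H_0^s$. Differentiating at $a=0$ and using Sobolev embedding gives the claim.
\end{proof}

\subsection{Formal solutions}

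We shall construct formal solutions not only for $L=P(\sigma)$, but also for rescalings of it. These have the form
\begin{equation}
\label{EqL}
  L u(x,w)=\iint k(x,w,r,Z)\,u(x r,w+x\ell Z)\,\frac{\dd r}{r}\dd Z,\qquad w\in\R^d,
\end{equation}
with $k$ as in~\eqref{EqIP} and $\ell$ linear. The case $d=0$ includes $\hat N(P,y,\eta)$. We allow $L$ to depend on a parameter $\lambda$, which is $\sigma$ or $(\sigma,\delta)$ with $\delta$ real. The indicial family of $L$ will always be $I=I(P(\sigma),y(\lambda,w),z)$ for some smooth map $y$, along which we pull back $\Sigma_\pm$ and $S$. A \emph{family} in $\cA^\beta$ or $\cO^\beta$ satisfies the defining conditions jointly smoothly and locally uniformly in $\lambda$, and is holomorphic in $\sigma$.

Taylor expansion of $k$ in $x$, and of $u$ in its second argument, gives $L\sim\sum_{j\geq 0}x^j L_j$, where the remainder after $J$ terms maps $\cA^\beta\to\cA^{\beta+J}$. Each $L_j$ is a differential operator in $w$ whose coefficients are Mellin multipliers with entire symbols, polynomially bounded in strips. The symbol of $L_0$ is $I$. Since $S+1\subset S$, we get
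\begin{equation}
\label{EqLMap}
  L\colon\cO^\beta\to\cO^\beta,\qquad L-L_0\colon\cO^\beta\to\cO^{\beta+1},\qquad L-L_0\colon\cA^\beta\to\cA^{\beta+1}.
\end{equation}
All functions below are supported over a fixed compact set of values of $w$. By the expansion, $L$ preserves this property modulo $\cA^\infty$, and we discard such errors without comment.

\begin{lemma}[Improving the order]
\label{LemmaImp}
  If $\Re\Sigma_-<\beta$, $u\in\cO^\beta$, and $L u\in\cO$, then $u\in\cO$. The same holds for families.
\end{lemma}

\begin{proof}
  By~\eqref{EqLMap}, $I\hat u$ extends to $\{\Re z<\beta+1\}\setminus S$. The singularities of $I^{-1}$ outside of $S$ lie in $\Re z<\beta$, where $\hat u$ is already known. So $u\in\cO^{\beta+1}$, and we iterate.
\end{proof}

\begin{lemma}[Formal solutions]
\label{LemmaF}
  Let $\lambda_1$ be nonresonant, and let $N\in\R$. There is a neighborhood $\cU$ of $\lambda_1$ with the following properties.
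  \begin{enumerate}
  \item For every family $f\in\cO\cap\cA^\beta$ over $\cU$, there is a family $u\in\cO\cap\cA^{\beta-1/8}$ with $L u-f\in\cA^N$.
  \item Let $\lambda_2\in\cU$, and let $u_2$ be outgoing at $\lambda_2$ with $L(\lambda_2)u_2\in\cA^\infty$. Then there is a family $u\in\cO^N$ over $\cU$ with $u(\lambda_2)=u_2$ and $L u\in\cA^N$.
  \item For fixed $\lambda$ and $f\in\cA^\beta$, there is $u\in\cA^{\beta-1/8}$ with $L u-f\in\cA^\infty$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Given $w_1$, choose disjoint closed discs of radius less than $\frac{1}{16}$, centered at the points of $S(\lambda_1,w_1)$ with $\Re z\leq N+2$, and containing no other point of $S\cup\Sigma_-$. For $(\lambda,w)$ near $(\lambda_1,w_1)$, these discs cover $S\cap\{\Re z\leq N+2\}$, they miss $\Sigma_-$, and their boundaries miss $S$. By compactness, we obtain $\cU$, a finite partition of unity $\phi_i(w)$, and discs $\DD_{i j}$ with these properties over $\cU\times\supp\phi_i$.

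  For $\beta\leq N+1$, and for $F$ which is holomorphic near the discs except on $S$, set
  \[
    \cC_\beta F=-\chi(x)\sum_{i,j}\frac{\phi_i(w)}{2\pi\sqrt{-1}}\oint_{\pa\DD_{i j}}x^z F(w,z)\,\dd z,
  \]
  where we sum over the discs which meet the strip $\beta\leq\Re z\leq\beta+\frac12$. The Mellin transform of $x^{z'}$ is $(z'-z)^{-1}$ plus an entire function. By Cauchy's formula, the Mellin transform of a summand is therefore holomorphic outside of its disc, and inside it differs from $\phi_i F$ by a holomorphic function. Together with~\eqref{EqLMap}, this gives
  \begin{gather*}
    \cC_\beta F\in\cO\cap\cA^{\beta-1/8},\qquad L\cC_\beta F-\cC_\beta(I F)\in\cA^{\beta+7/8},\\
    v-\cC_\beta\hat v\in\cA^{\beta+1/2}\quad\text{for}\ v\in\cO\cap\cA^\beta.
  \end{gather*}

  For (1), the family $\cC_\beta(I^{-1}\hat f)$ solves the equation up to an error in $\cO\cap\cA^{\beta+1/2}$. After finitely many repetitions, the error even lies in $\cA^{N+1}$.

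  For (2), suppose more generally that $u_2\in\cO\cap\cA^\beta$ with $\beta<N$ and $L(\lambda_2)u_2\in\cA^{N+1}$. Then $b=I(\lambda_2)\hat u_2$ is holomorphic in $\Re z<\beta+1$, so $\cC_\beta b=0$. The family $u'=\cC_\beta(I(\lambda)^{-1}b)$ thus satisfies $L u'\in\cO\cap\cA^{\beta+7/8}$. By the proof of (1), we have $L(u'-u'')\in\cA^{N+1}$ for some family $u''\in\cO\cap\cA^{\beta+3/4}$. Now $u_2-(u'-u'')(\lambda_2)$ satisfies the same assumptions as $u_2$, with $\beta+\frac12$ in place of $\beta$. After finitely many steps we are left with an element of $\cA^N$, which we extend to a constant family.

  For (3), choose locally in $w$ a line $\Re z=\beta'\in(\beta-\frac18,\beta)$ free of roots. Take the inverse Mellin transform of $I^{-1}\hat f$ along it, and patch using a partition of unity. The error lies in $\cA^{\beta+7/8}$. We iterate and sum asymptotically.
\end{proof}

\subsection{Boundary pairings}

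In this section, $\sigma$ is fixed and nonresonant. Writing $S^t=-\Sigma_-+\N_0$, this means that $0\notin S(y)+S^t(y)$ for each $y$. The union of these sets over $y$ may nonetheless surround $0$, so the following proof must localize on $Y$.

\begin{lemma}[Green's formula]
\label{LemmaG}
  Let $u$ and $v$ be outgoing for $P$ and $P^t$, respectively, with $P u,P^t v\in\CIdot$. Then $\la P u,v\ra=\la u,P^t v\ra$.
\end{lemma}

\begin{proof}
  Choose $\beta$ with $u,v\in\cA^{1-\beta}$, and let $u'\in\cO\cap\cA^{1-\beta}$. Near a point $y_1\in Y$, and modulo $\cA^\beta$, the function $u'$ is a finite sum of integrals of $x^z\hat u'$ over circles of radius $\eps$ centered at points of $S(y_1)$. The same is true for $v$ and $S^t(y_1)$. Hence, for $y$ near $y_1$, the function $\int_0^1 x^\zeta\la u',v\ra_E\frac{\dd x}{x}$ continues holomorphically to $\Re\zeta>-1$ minus a finite union of discs. For small $\eps$, these discs are disjoint and miss $0$. Define $\la u',v\ra_{\rm reg}$ by evaluating this continuation at $\zeta=0$ for each $y$, integrating over $Y$, and adding the integral over the rest of $X$. This is linear in $u'$.

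  Let $\phi_i$ be a partition of unity on $X$ whose restriction to $Y$ is subordinate to such neighborhoods, and which is independent of $x$ near $Y$. For $\Re\zeta\gg 1$,
  \[
    \la x^\zeta\phi_i u,P^t v\ra-\la x^\zeta\phi_i P u,v\ra=\la x^\zeta u_{i,\zeta},v\ra,\qquad u_{i,\zeta}:=x^{-\zeta}P(x^\zeta\phi_i u)-\phi_i P u.
  \]
  The left hand side is entire. The function $u_{i,\zeta}$ is entire with values in $\cO\cap\cA^{1-\beta}$, and it vanishes to infinite order at $Y\setminus\supp\phi_i$. We may therefore continue the right hand side to $\zeta=0$ along a path which does not depend on $y$. The value is $\la[P,\phi_i]u,v\ra_{\rm reg}$, and the sum of these values over $i$ is zero.
\end{proof}

On the half line, there is a converse. Fix $y,\eta$, and write $\hat N=\hat N(P,y,\eta)$ and $I(z)=I(P,y,z)$. Note that $\hat N^t=\hat N(P^t,y,-\eta)$.

\begin{lemma}[Detecting incoming terms]
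\label{LemmaH}
  Let $v$ be a null solution of $\hat N^t$, and put $\check v(z)=\int_0^\infty t^z v\,\frac{\dd t}{t}$. Consider outgoing functions $u$ which are Schwartz at infinity and satisfy $\hat N u\in\cA^\infty$.
  \begin{enumerate}
  \item If $v$ is outgoing, then $\la\hat N u,v\ra=0$ for all such $u$.
  \item If $v$ is not outgoing, then $\check v$ has a pole $z_0\in\Sigma_+$ with the following property. If $\Phi$ is holomorphic near $z_0$ and $u-\Res_{z_0}t^z I(z)^{-1}\Phi(z)\in\cA^\beta$ for some $\beta>\Re z_0$, then
  \[
    \la\hat N u,v\ra=-\Res_{z_0}\,\la\Phi(z),\check v(z)\ra_E.
  \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  By the Mellin recursion in the proof of Lemma~\ref{LemmaImp}, both $u$ and $v$ are polyhomogeneous. Let $u_\zeta=t^{-\zeta}\hat N(t^\zeta u)-\hat N u$. This is entire in $\zeta$, vanishes at $\zeta=0$, and has exponents in $S$. For $\Re\zeta\gg 1$ we have
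  \begin{equation}
  \label{EqH}
    \la t^\zeta\hat N u,v\ra=-\la t^\zeta u_\zeta,v\ra.
  \end{equation}
  We continue this identity to $\zeta=0$. A term $\Res_{z=a}t^z c(z,\zeta)$ in the expansion of $u_\zeta$ contributes $-\Res_{z=a}\la c(z,\zeta),\check v(z+\zeta)\ra_E$. This vanishes at $\zeta=0$ unless $a$ is a pole of $\check v$. A remainder of high order contributes zero as well. If $v$ is outgoing, then all poles of $\check v$ lie in $\Sigma_--\N_0$, which is disjoint from $S$. This proves (1).

  Otherwise, let $z_0$ have maximal real part among the poles outside of $\Sigma_--\N_0$. Then $\check v$ is regular on $z_0+\N$, so the equation $\hat N^t v=0$ shows that $I(z)^t\check v(z)$ is regular at $z_0$. Thus $z_0$ is a root, and hence lies in $\Sigma_+$. For $u$ as in (2), every exponent $a\neq z_0$ of $u_\zeta$ lies in $S$ and has $\Re a>\Re z_0$, so it is not a pole of $\check v$. The only contribution to~\eqref{EqH} is therefore
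  \[
    -\Res_{z=z_0}\bigl\la\bigl(I(z+\zeta)-I(z)\bigr)I(z)^{-1}\Phi(z),\check v(z+\zeta)\bigr\ra_E=-\Res_{z=z_0}\bigl\la I(z)^{-1}\Phi(z),(I^t\check v)(z+\zeta)\bigr\ra_E,
  \]
  where $\zeta\neq 0$ is small. Letting $\zeta\to 0$ proves (2).
\end{proof}

\section{Construction of the continuation}

\subsection{An auxiliary fully elliptic operator}

Fix a regular parameter $\sigma_1$ and any $N\in\N$ so that
\begin{equation}
\label{EqN}
  \Re\Sigma_-<N-1,\qquad\Re\Sigma_+>-N+1
\end{equation}
over $\sigma_1$. We write $*$ for adjoints with respect to $x^N L^2$.

\begin{prop}[Restoring the outgoing asymptotics]
\label{PropG}
  For $\sigma$ near $\sigma_1$, there is a holomorphic family of operators $G(\sigma)$, from sections of a trivial bundle to sections of $E$, with the following properties.
  \begin{enumerate}
  \item $G$ maps families in $\cA^N$ to families in $\cO^N$. For $j\geq 2 N$ and $|\alpha|\leq j$, the operator $x^j\pa_y^\alpha G$ is bounded on $x^N L^2$.
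  \item $M(\sigma)=P(\sigma)G(\sigma)$ has a conormal kernel with weights $N+\frac34$, $0$, $\infty$ at the left, front, and right face, and it is bounded on $x^N L^2$. Moreover, $M_1:=M(\sigma_1)\in\Psi_0^{-\infty}$.
  \item With $P_1=P(\sigma_1)$, the operator $T_1=P_1 P_1^*+M_1 M_1^*\in\Psi_0^{2 m}$ is fully elliptic at the weight $N$.
  \end{enumerate}
\end{prop}

\begin{proof}
  \pfstep{(1) Construction of the kernel.} Let $z_1\in\Sigma_+(\sigma_1,y_1)$ with $\Re z_1\leq N$. Choose a closed disc $\DD$ of radius less than $\frac{1}{16}$ around $z_1$ which contains no other root. Then $\pa\DD$ misses $\Sigma$, and $\DD$ misses $\Sigma_-$, for $\sigma$ near $\sigma_1$ and $y$ in a small chart around $y_1$, over which we trivialize $E$. Let $\phi\in\CI(X)$ be equal to $1$ near $(0,y_1)$ and have sufficiently small support. By compactness, finitely many of the sets $\{\phi=1\}\times\DD^\circ$ cover $\Sigma_+\cap\{\Re z\leq N\}$ over $\sigma_1$. We construct one operator for each of them, and let $G$ be the row consisting of these operators.

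  Introduce $s,\Ups$ by $x=s x'$ and $y=y'+x'\Ups$. In these variables, $P(\sigma)$ becomes an operator $L$ of the form~\eqref{EqL} in $s$ and $w=(\Ups,x',y')$, namely
  \[
    L q(s,\Ups,x',y')=\iint k(s x',y'+x'\Ups,r,Z)\,q(s r,\Ups+s Z,x',y')\,\frac{\dd r}{r}\dd Z.
  \]
  Note that this is smooth down to $x'=0$. Fix $\psi\in\CIc(\{|\Ups|<1\})$ with integral $1$, and set
  \[
    q_0=-\chi(s)\psi(\Ups)\phi(x',y')\,\frac{1}{2\pi i}\oint_{\pa\DD}s^z I(P(\sigma),y'+x'\Ups,z)^{-1}\,\dd z.
  \]
  Since $\oint s^z\,\dd z=0$, we have $L q_0\in\cO\cap\cA^{\Re z_1+15/16}$. Using Lemma~\ref{LemmaF}(1), we correct $q_0$ so that the error lies in $\cA^{N+1}$. Using Lemma~\ref{LemmaF}(3) at $\sigma_1$, we make a further correction which is independent of $\sigma$. The result is a family $q\in\cO^N$, supported in $s\leq 1$, $|\Ups|\leq 1$, with
  \begin{equation}
  \label{Eqq}
    q-q_0\in\cA^{\Re z_1+3/4},\qquad L q\in\cA^{N+7/8},\qquad (L q)|_{\sigma=\sigma_1}\in\cA^\infty.
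  \end{equation}
  Define
  \[
    G\varphi(x,y)=\iint q\Bigl(\frac{x}{x'},\Ups,x',y-x'\Ups\Bigr)\varphi(x',y-x'\Ups)\,\frac{\dd x'}{x'}\dd\Ups.
  \]

  \pfstep{(2) Mapping properties.} The Mellin transform of $G\varphi$ is given by the same integral, with $x'^{-z}\hat q(z,\ldots)$ in place of $q$. For fixed $y$, the singularities of the integrand lie in $S(\sigma,y)$, whatever the values of $x'$ and $\Ups$. For $\varphi\in\cA^N$, the integral converges in $\Re z<N$. Thus $G\varphi\in\cO^N$.

  For fixed $s,\Ups$, the map $\varphi\mapsto\varphi(x/s,y-x\Ups/s)$ has norm $s^{-N}$ on $x^N L^2$. By Minkowski's inequality, every kernel of size $s^{N+\eps}(1+s+|\Ups|)^{-\infty}$ thus defines a bounded operator on $x^N L^2$. Since $x^j\pa_y^\alpha=s^j x'^{j-|\alpha|}\pa_\Ups^\alpha$, and since $q\in\cA^{-N+1/2}$ by~\eqref{EqN}, this proves part (1).

  The kernel of $M$ is $L q$. If $s\geq 2$ or $|\Ups|\geq 2$, then the integrand of $L q$ is supported in $r\leq s^{-1}$, $|Z|\geq(|\Ups|-1)/s$, and thus away from the singularity of $k$. The rapid decay of $k$ shows that in this region, $L q$ and its derivatives are $O((s+s^{-1}+|\Ups|)^{-\infty})$. For $(x,y)$ outside of the chart, the kernel of $M$ lies in $\CIdot(X^2)$. In view of~\eqref{Eqq}, part (2) follows.

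  \pfstep{(3) The indicial family of $T_1$.} From now on $\sigma=\sigma_1$. On $\Re z=N$, the matrix $I(T_1)$ equals $I(P_1)I(P_1)^*+I(M_1)I(M_1)^*$. This is positive definite if $z$ is not a root of $P_1$. If $z$ is a root, then it lies in $\Sigma_+$, and hence in one of the discs $\DD$, with $\phi(0,y)=1$. By~\eqref{Eqq}, the function $\int\hat q(z,\Ups,0,y)\,\dd\Ups$ equals $I(P_1)^{-1}+H$ in $\DD$, with $H$ holomorphic. The corresponding entry of $I(M_1)$ is therefore $1+I(P_1)H$. So no nonzero vector is annihilated by both $I(P_1)^*$ and $I(M_1)^*$.

  \pfstep{(4) The reduced normal operator of $T_1$.} Since $T_1=T_1^*$, it suffices to show that $\hat N(T_1,y,\eta)$ is injective on $t^N L^2$. Let $v_0$ be in its kernel. Integration by parts gives $\hat N(P_1)^*v_0=0$ and $\hat N(M_1)^*v_0=0$. Thus $v=t^{-2 N}\overline{v_0}\in t^{-N}L^2$ satisfies
  \begin{equation}
  \label{Eqv}
    \hat N(P_1)^t v=0,\qquad\la\hat N(M_1)\varphi,v\ra=0\quad\text{for all}\ \varphi\in\CIc((0,\infty)).
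  \end{equation}
  Suppose that $v\neq 0$. As $\sigma_1$ is regular, $v$ is not outgoing. Let $z_0$ be the pole given by Lemma~\ref{LemmaH}(2). It has $\Re z_0\leq N$, so it lies in one of the discs $\DD$, with $\phi(0,y)=1$. For the corresponding entry of $M_1$, the substitution $\Ups\mapsto\Ups+s Z$ shows that $\hat N(M_1)\varphi=\hat N(P_1)u_\varphi$, where
  \begin{equation}
  \label{Equphi}
    u_\varphi(t)=\iint q\Bigl(\frac{t}{t'},\Ups,0,y\Bigr)e^{-i t'\Ups\cdot\eta}\varphi(t')\,\frac{\dd t'}{t'}\dd\Ups.
  \end{equation}
  We have $\hat N(P_1)u_\varphi\in\cA^\infty$, and $u_\varphi$ is outgoing by Lemma~\ref{LemmaImp}. Modulo $\cA^{\Re z_1+3/4}$,
  \[
    u_\varphi\equiv\frac{1}{2\pi i}\oint_{\pa\DD}t^z I(P_1,y,z)^{-1}\Phi(z)\,\dd z,\qquad\Phi(z)=-\int t'^{-z}(\mathcal F\psi)(t'\eta)\,\varphi(t')\,\frac{\dd t'}{t'}.
  \]
  The Fourier transform $\mathcal F\psi$ is nonzero near $0$, and the functions $t'^{-z}(\log t')^j$ are linearly independent on every interval. By the choice of $\varphi$, we can thus prescribe finite jets of $\Phi$ at finitely many points. We arrange that $\Phi$ vanishes to high order at the roots in $\DD\setminus\{z_0\}$, and that $\Res_{z_0}\la\Phi,\check v\ra_E\neq 0$. Now Lemma~\ref{LemmaH}(2) contradicts~\eqref{Eqv}.
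\end{proof}

\subsection{Meromorphic continuation}

\begin{proof}[Proof of Theorem~\ref{ThmI}]
  With the notation of Proposition~\ref{PropG}, put
  \[
    T(\sigma)=P(\sigma)P_1^*+M(\sigma)M_1^*=P(\sigma)\bigl(P_1^*+G(\sigma)M_1^*\bigr).
  \]

  \pfstep{(1) Openness.} By Theorem~\ref{ThmK} and norm continuity, $\hat N(T(\sigma),y,\eta)$ maps onto $t^N L^2$ for all $y,\eta$ and all $\sigma$ near $\sigma_1$. Suppose that $v$ is an outgoing null solution of $\hat N(P(\sigma))^t$. By~\eqref{EqN}, $v$ and its b-derivatives lie in $t^{-N}L^2$. Thus $v$ annihilates the image under $\hat N(P(\sigma))$ of every function of weight $N$.

  It also annihilates $\hat N(M(\sigma))\varphi=\hat N(P(\sigma))u_\varphi$, with $u_\varphi$ as in~\eqref{Equphi}. Indeed, by Lemmas~\ref{LemmaF}(3) and \ref{LemmaImp}, $u_\varphi$ differs by an element of $\cA^{N+3/4}$ from a function to which Lemma~\ref{LemmaH}(1) applies. So $v$ annihilates the range of $\hat N(T(\sigma))$, which is a contradiction. The same argument applies with $P$ and $P^t$ exchanged.

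  \pfstep{(2) Reduction to finite dimensions.} By Theorem~\ref{ThmK}, $T_1\colon x^N H_0^{2 m}\to x^N L^2$ is Fredholm. It has index zero since $T_1=T_1^*$. By the density of $\CIdot$, there is thus a finite rank operator $\Pi$ with kernel in $\CIdot\otimes\CIdot$ so that $T(\sigma)+\Pi$ is invertible on a connected neighborhood $\cU$ of $\sigma_1$. We shrink $\cU$ so that Lemma~\ref{LemmaF} applies to $P$ with $N+1$ in place of $N$. Set
  \[
    Q(\sigma)=\bigl(P_1^*+G(\sigma)M_1^*\bigr)(T(\sigma)+\Pi)^{-1},\qquad F(\sigma)=\Pi(T(\sigma)+\Pi)^{-1}.
  \]
  Then $P Q=1-F$. By Lemma~\ref{LemmaCon} and Proposition~\ref{PropG}, $Q$ maps families in $\cA^{N+1}$ to families in $\cO^N$.

  Call $\sigma$ \emph{solvable} if $P(\sigma)u=f$ has an outgoing solution for every $f\in\CIdot$. Suppose that some $\sigma_2\in\cU$ is solvable, and let $f_1,\ldots,f_d\in\CIdot$ be a basis of the range of $\Pi$. By Lemma~\ref{LemmaF}(2), there are families $u_j\in\cO^{N+1}$ over $\cU$ with $P u_j\in\cA^{N+1}$ and $(P u_j)(\sigma_2)=f_j$. Define a linear map $K(\sigma)$ on the range of $\Pi$ by
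  \[
    K f_j=u_j-Q(P u_j-f_j),\qquad\text{so that}\qquad P K f_j=f_j+F(P u_j-f_j).
  \]
  Thus $P K$ is a holomorphic family of endomorphisms of the range of $\Pi$, and it is the identity at $\sigma_2$. Therefore
  \begin{equation}
  \label{EqR}
    R=Q+K(P K)^{-1}F
  \end{equation}
  is a finite-meromorphic right inverse of $P$ on $\cU$, defined on $x^N L^2$. Away from its poles it maps $\cA^{N+1}$ into $\cO^N$, and by Lemma~\ref{LemmaImp} it maps $\cO\cap\cA^{N+1}$ into $\cO$. In particular, all points of $\cU$ outside of a discrete set are solvable.

  \pfstep{(3) Globalization.} By Lemmas~\ref{LemmaCon} and \ref{LemmaImp}, the weighted inverses of $P(\sigma)$ and $P(\sigma)^t$ map $\CIdot$ to outgoing functions for $\sigma$ near $\sigma_0$. By step (2), the set of points of $\Omega_0$ near which all parameters outside of a discrete set are solvable is open and closed. It is therefore all of $\Omega_0$. The same is true for $P^t$.

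  If $\sigma$ is solvable for $P^t$, then $P(\sigma)$ has no outgoing kernel by Lemma~\ref{LemmaG}. The local families~\eqref{EqR} therefore agree on overlaps, and define a continuation $R(\sigma)$ on $\Omega_0$. By Lemma~\ref{LemmaG} again, $R(\sigma)^t$ is the corresponding continuation for $P^t$.

  \pfstep{(4) Poles.} If a family $u\in\cO$ vanishes at $\sigma_2$, then so does its Mellin transform, because $\C\setminus S(\sigma_2,y)$ is connected. Hence $u/(\sigma-\sigma_2)$ is again a family in $\cO$. It follows that the leading Laurent coefficient of $R(\sigma)f$ at any point is outgoing, and likewise for $R^t$. At a pole of $R$, this produces a nonzero outgoing solution of $P u=0$. If $R$, and thus $R^t$, is holomorphic at $\sigma_2$, then $\sigma_2$ is solvable for both $P$ and $P^t$, and outgoing solutions are unique.
\end{proof}

\subsection{Natural boundaries}

\begin{proof}[Proof of Theorem~\ref{ThmIN}]
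  Since the set of regular parameters is open, $\sigma_1$ is not regular. After possibly replacing $(P,R)$ by $(P^t,R^t)$, there is an outgoing null solution $v$ of $\hat N(P(\sigma_1),y_1,\eta)$ for some $y_1,\eta$.

  Suppose that $\tilde R$ extends $R$ to a neighborhood of a small closed disc $\cU$ around $\sigma_1$. We may assume that $\tilde R$ has no poles in $\cU$ except possibly at $\sigma_1$. Let $d$ be the dimension of the span of the ranges of its polar coefficients. By the uniform boundedness principle, the holomorphic part of $\tilde R$ is, uniformly on $\cU$, a bounded bilinear form on $x^N H_0^N$ for some $N$. Increase $N$ so that~\eqref{EqN} holds over $\cU$.

  \pfstep{(1) Quasimodes.} Use coordinates centered at $y_1$, and let $h=\delta^2$ with $\delta>0$ small. In the variables $t=x/h$, $\Ups=y/\delta$, the operator $e^{-i\eta\cdot y/h}P(\sigma)e^{i\eta\cdot y/h}$ is
  \[
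    L U(t,\Ups)=\iint k(\delta^2 t,\delta\Ups,r,Z)\,e^{i t Z\cdot\eta}\,U(t r,\Ups+\delta t Z)\,\frac{\dd r}{r}\dd Z.
  \]
  This has the form~\eqref{EqL} with $\lambda=(\sigma,\delta)$. At $\lambda=(\sigma_1,0)$, it annihilates $\psi(\Ups)v(t)$ for every $\psi\in\CIc$. Let $\psi$ range over a fixed space of dimension $d+1$. After shrinking $\cU$, Lemma~\ref{LemmaF}(2) extends $\psi v$ to a family $U\in\cO^{N+1}$ with $L U\in\cA^{N+1}$. This family may be taken linear in $\psi$, and it equals $\psi v$ for $t\geq 1$. By the rapid decay of $v$ and $k$, the function $L U$ is smooth in $\delta$ with values in $t^N L^2(\frac{\dd t}{t}\dd\Ups)$. Therefore
  \[
    u_h(\sigma)=\delta^{-\frac{n-1}{2}}\chi(x)e^{i\eta\cdot y/h}U\Bigl(\frac x h,\frac y\delta\Bigr),\qquad f_h=P(\sigma_1)u_h(\sigma_1)
  \]
  satisfy $\|f_h\|_{x^N L^2}=O(h^{-N+1/2})$. The $x^N H_0^N$-norm of $f_h$ is polynomially bounded in $h^{-1}$.

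  Fix $\varphi\in\CIc((0,\infty))$ with $\la v,\varphi\ra=1$, and set
  \[
    \theta_h=\delta^{-\frac{n-1}{2}}e^{-i\eta\cdot y/h}\varphi(x/h)\overline{\psi(y/\delta)}.
  \]
  For each $h$, choose $\psi$ of unit $L^2$-norm so that $\theta_h$ annihilates the ranges of the polar coefficients of $\tilde R$. Then
  \[
    \Psi_h(\sigma)=\la\tilde R(\sigma)f_h,\theta_h\ra
  \]
  is holomorphic on $\cU$, and $|\Psi_h|\leq h^{-C}$ there.

  For $\sigma\in\cU\cap\Omega_0$, we have $R(\sigma)P(\sigma)u_h(\sigma)=u_h(\sigma)$. Indeed, the difference lies in $\cO^N\cap\ker P(\sigma)$ by~\eqref{EqR}, so it is outgoing by Lemma~\ref{LemmaImp}, and hence zero. Pairing with $\theta_h$ and letting $\sigma\to\sigma_1$, we obtain
  \begin{equation}
  \label{EqOne}
    |\Psi_h(\sigma_1)|=|\la u_h(\sigma_1),\theta_h\ra|\geq c>0\qquad\text{for small}\ h.
  \end{equation}

  \pfstep{(2) A bound inside $\Omega_0$.} We claim that, locally uniformly in $\cU\cap\Omega_0$,
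  \[
    |\la R(\sigma)f,\theta_h\ra|\leq C h^N\|f\|_{x^N L^2}.
  \]
  We check this for the three terms of~\eqref{EqR}; the maximum principle takes care of apparent poles of that formula. For the term containing $P_1^*$, we use that $\theta_h=O(h^N)$ in every space $x^{-N}H_0^s$. For the term containing $G$, write $\theta_h=x^{2 N}(1+\Delta_Y)^N\theta_h'$. Since $\theta_h$ oscillates at frequency $h^{-1}$ and is supported where $x\sim h$, we have $\theta_h'=O(h^N)$ in $x^{-N}L^2$, and Proposition~\ref{PropG}(1) applies. The finite rank term has conormal range, and so contributes $O(h^\infty)$.

  Consequently, $\Psi_h=O(h^{1/2})$ on compact subsets of $\cU\cap\Omega_0$.

  \pfstep{(3) Harmonic measure.} As $\Omega_0$ is connected, for each small $\eps>0$ there is a compact arc in $\Omega_0\cap\cU$ which joins $|\sigma-\sigma_1|=\eps$ to $\pa\cU$. By Beurling's projection theorem \cite[Chapter~3]{Ahl}, its harmonic measure at $\sigma_1$ is at least $1-C'\eps^{1/2}$. Since $\log|\Psi_h|$ is subharmonic, we get
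  \[
    \limsup_{h\to 0}\frac{\log|\Psi_h(\sigma_1)|}{\log(1/h)}\leq-\tfrac12(1-C'\eps^{1/2})+C C'\eps^{1/2}.
  \]
  This is negative for small $\eps$, which contradicts~\eqref{EqOne}.
\end{proof}

\section{Wave asymptotics}

From now on, $P(\sigma)$ satisfies~\eqref{EqIW}, and $\tilde P(\sigma)=x^{-i\sigma}P(\sigma)x^{i\sigma}$. We first check that Theorem~\ref{ThmI} applies.

Every $\sigma\notin\cZ$ is regular. Indeed, the reduced normal operator is $-(t\pa_t-2 i\sigma)(t\pa_t-p(y))+t^2$. Put $p(y)$ into triangular form. The last nonzero component of a null solution then solves the scalar equation for an eigenvalue $p_j$. It is thus a multiple of $t^{p_j/2+i\sigma}K_\nu(t)$, where $\nu=p_j/2-i\sigma$. Both of the exponents $p_j$ and $2 i\sigma$ occur in this function, so it is not outgoing. The transpose is treated in the same way.

Furthermore, on $L_g^2=x^{(n-1)/2}L^2$, the spectral theorem bounds $(|\sigma|+\Delta_g^{1/2})(\Delta_g-\sigma^2)^{-1}$ by $C/\Im\sigma$. So $\tilde P(\sigma)$ is invertible for $\Im\sigma\gg 1$, and there the weight $\frac{n-1}{2}$ separates its roots. Hence $R(\sigma)$ exists on $\Omega_0$ and has no poles in $\Im\sigma\gg 1$.

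\subsection{High energy estimates}

Let $|\Im\sigma|\leq\Gamma$, $h=|\Re\sigma|^{-1}$, and $P_h=h^2\tilde P(\sigma)$. Fix a finite set $\Theta$ of vector fields which are tangent to $Y$, and which in $x\leq 1$ are independent of $x$ and span $T Y$. We let them act on $E$ via a connection which is independent of $x$ there. Write $H_h^s$ for the semiclassical Sobolev spaces of $g$.

\begin{prop}[Nontrapping estimate]
\label{PropH}
  Suppose that $g$ is nontrapping. If the integers $N$ and $J-N$ are sufficiently large, then there exist $s$ and $C$ so that
  \[
    \sum_{|\alpha|\leq J}\|x^{J-N}(h\Theta)^\alpha u\|_{L_g^2}\leq C h^{-1}\|x^{-N}P_h u\|_{H_h^s}
  \]
  for all small $h$, and for all $u$ which are outgoing for $\tilde P(\sigma)$ and satisfy $P_h u\in\cA^J$.
\end{prop}

\begin{proof}
  We treat the case $\Re\sigma>0$; in the other case, the direction of the flow below is reversed. Let $\cD$ denote the semiclassical 0-differential operators, and put $D=-i h x\pa_x$. We write $\xi,\mu$ for the symbols of $D$, $h x D_y$. In the collar, the principal symbol of $P_h$ is $\sfp=\xi^2+|\mu|_{\gamma_x}^2-1$, and on $\sfp=0$ we have
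  \begin{equation}
  \label{EqFlow}
    H_\sfp x=2\xi x,\qquad H_\sfp\xi=-2(1-\xi^2)(1+O(x)).
  \end{equation}
  Let $\Lambda_\pm=\{x=0,\ \mu=0,\ \xi=\pm 1\}\subset{}^0T^*X$. By~\eqref{EqFlow} and the nontrapping assumption, every trajectory in $\{\sfp=0\}\setminus\Lambda_-$ tends to $\Lambda_+$ in the backward direction.

  \pfstep{(1) Factorization.} Let $\cI^j$ be the space of finite sums of tangential operators of the form $x^{\max(j,|\alpha|)}c(x,y)(h D_y)^\alpha$, with $c$ uniformly smooth. Then $\cI^j\cI^k\subset\cI^{j+k}$ and $[D,\cI^j]\subset h\cI^j$. By~\eqref{EqIW},
  \[
    P_h=D^2+h a D+\Xi,\qquad a|_{x=0}=i p,\qquad\Xi\equiv-h\sigma(h\sigma+i h p)\bmod\cI^1.
  \]
  For $A\in\cI^0$, put $B=D-A$ and $B'=D+h a+A$. Then
  \[
    \cE:=P_h-B'B=\Xi+[D,A]+h a A+A^2.
  \]
  The choice $A=-h\sigma-i h p$ gives $\cE\in\cI^1$. For $j\geq 1$, adding to $A$ a term $A'=x^j\sum_{|\alpha|\leq j}c_\alpha(y)(h D_y)^\alpha$ changes $\cE$ by $-A'\circ(2 h\sigma+i h(p+j))$ modulo $\cI^{j+1}$. The last factor is $2+O(h)$, so we can arrange inductively that $\cE\in\cI^J$. The principal symbols of $A$ and $\cE$ remain scalar throughout. Consequently,
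  \begin{equation}
  \label{EqComm}
    P_h B-B P_h=[B',B]B+[\cE,B],\qquad[B',B]\in h\cI^1+h^2\cD,\qquad[\cE,B]\in h\cI^J.
  \end{equation}

  \pfstep{(2) Use of the outgoing condition.} Set
  \[
    U_\alpha=x^{J-N}(h\Theta)^\alpha u,\qquad U=(U_\alpha)_{|\alpha|\leq J},\qquad V=x^{-N}\chi B u.
  \]
  Outgoing functions lie in $\cA^{-N_0}$, with $N_0\geq 0$ depending only on $\Gamma$ and $p$. Thus $U\in L_g^2$ if $J-N$ is large. Next, $B u$ is outgoing, and $B'(B u)=P_h u-\cE u\in\cA^{J-N_0}$. The only indicial root of $B'$ is $i\sigma$, and the Mellin transform of an outgoing function is regular there. Hence $B u\in\cA^{J-N_0}$, and so $V\in L_g^2$ as well.

  If the estimate is false, there is therefore a sequence $h\to 0$ along which
  \[
    \|U\|_{L_g^2}^2+\|V\|_{L_g^2}^2=1,\qquad\|x^{-N}P_h u\|_{H_h^s}=o(h).
  \]
  Let $P_{h,\kappa}=x^{-\kappa}P_h x^\kappa$. We have $[h\Theta,P_h]\in h\cD$, and $x^{-N}\cI^J u\subset\cD U$ on $\supp\chi$. Together with~\eqref{EqComm}, this gives
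  \begin{align}
  \label{EqU}
    P_{h,N-J}U_\alpha&\in h\textstyle\sum_{|\beta|<|\alpha|}\cD U_\beta+o(h),\\
  \label{EqV}
    P_{h,N}V&\in h(\cI^1+h\cD)V+h\cD U+o(h),\\
  \label{EqV1}
    x^{-N}B'x^N V&\in\cD U+o(h),\\
  \label{EqUV}
    x^J(h\Theta)^\alpha V&\in\chi B U_\alpha+h\cD U,\qquad|\alpha|\leq J.
  \end{align}
  By~\eqref{EqU} and elliptic regularity, $U$ is bounded in $H_h^k$ for any prescribed $k$, provided that $s$ is large. Then~\eqref{EqUV} bounds $(h x D_y)^\alpha V$ for $|\alpha|\geq J$, up to any prescribed order. Interpolation on the level sets of $x$ gives the same for $|\alpha|<J$, and~\eqref{EqV1} then bounds $D V$. So $U$ and $V$ are bounded in $H_h^1$.

  \pfstep{(3) Defect measures.} We quantize symbols in $\CIc({}^0T^*X)$, which need not vanish over $Y$, in uniform charts of the bounded geometry metric $g$. After passing to a subsequence, the usual construction \cite[Chapter~5]{Zwo} gives defect measures $\fm_U,\fm_V$ on ${}^0T^*X$; for vector-valued sequences we take the trace. Since $X$ is compact and $U,V$ are bounded in $H_h^1$, the total mass of $\fm_U+\fm_V$ is $1$.

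  Suppose that $P_{h,\kappa}W=h F$, where $W$ and $F$ have defect measures. Then $\fm_W$ is supported in $\sfp=0$. Note that $P_{h,\kappa}=P_h-2 i h\kappa D+O(h^2)$ in the collar, and that $P_h$ is symmetric modulo $h\cD$. The standard commutator computation thus gives, for $0\leq b\in\CIc({}^0T^*X)$,
  \begin{equation}
  \label{EqT}
    \Bigl|\int(H_\sfp b-4\kappa\xi b)\,\dd\fm_W\Bigr|\leq C_0\int b\,\dd\fm_W+2\Bigl(\int b\,\dd\fm_W\int b\,\dd\fm_F\Bigr)^{1/2}.
  \end{equation}
  Here $\xi$ is extended by $\xi=H_\sfp x/(2 x)$, and $C_0$ is independent of $\kappa$. We take $4 N>C_0$ and $4(J-N)>C_0$.

  Near the source $\Lambda_+$, let $b$ equal $\chi(x/\eps)\chi(|1-\xi|/\eps)$ near $\sfp=0$. By~\eqref{EqFlow}, $H_\sfp b\leq 0$ on $\sfp=0$. At $\Lambda_+$, the symbol of $B$ equals $2$, whereas the symbols of $x^J(h\Theta)^\alpha$ and of elements of $\cI^1$ vanish. By~\eqref{EqUV}, we therefore have $\fm_U\leq o(1)\fm_V$ on $\supp b$ as $\eps\to 0$. The same bound follows for the measure of the right hand side of~\eqref{EqV} divided by $h$. Now~\eqref{EqT} gives
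  \[
    4 N(1-\eps)\int b\,\dd\fm_V\leq(C_0+o(1))\int b\,\dd\fm_V.
  \]
  Hence $\fm_V$ and $\fm_U$ vanish near $\Lambda_+$.

  By~\eqref{EqU}, \eqref{EqT}, and Gr\"onwall's inequality, the support of $\fm_U$ is invariant under the flow. It is thus contained in $\Lambda_-$. Apply~\eqref{EqT} to $U_\alpha$, with $b=1$ near $\sfp=0$. If $\fm_{U_\beta}=0$ for $|\beta|<|\alpha|$, we get $4(J-N)\fm_{U_\alpha}(\Lambda_-)\leq C_0\fm_{U_\alpha}(\Lambda_-)$. By induction, $\fm_U=0$.

  Finally, \eqref{EqUV} now shows that $\fm_V$ is supported in $\{x=0,\ \mu=0\}$. There the symbol of $B'$ is $\xi-1$, so by~\eqref{EqV1} the support lies in $\Lambda_+$. Thus $\fm_V=0$ as well, which contradicts the fact that the total mass is $1$.
\end{proof}

\subsection{Expansions}

\begin{proof}[Proof of Theorem~\ref{ThmIW}]
  Proposition~\ref{PropH} excludes an outgoing kernel when $|\Im\sigma|\leq\Gamma$ and $|\Re\sigma|$ is large. By Theorem~\ref{ThmI}, this proves the first assertion.

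  \pfstep{(1) The resolvent on $\cO$.} Let $f\in\cO$. Locally in $\sigma\in\Omega_0$, Lemma~\ref{LemmaF}(1) provides $u'\in\cO$ so that $f-P u'\in\cO$ vanishes to any prescribed order. By~\eqref{EqR}, $u'+R(f-P u')$ is then the unique outgoing solution of $P v=f$. Thus $R(\sigma)$ extends to a meromorphic family of operators on $\cO$. Its poles still lie in $\cR$, since $\CIdot$ is dense in $x^N L^2$.

  We claim that each seminorm of $v=R(\sigma)f$ is bounded by a seminorm of $f$ times a power of $|\sigma|$, as $|\Re\sigma|\to\infty$ with $|\Im\sigma|\leq\Gamma$. This holds for $u'$, because $S$ is independent of $\sigma$ and we may use fixed discs. By Proposition~\ref{PropH} and elliptic regularity, we then have such bounds for $\hat v$ in $H^J(Y)$ when $\Re z<N-J-\Gamma$.

  The difference between $P$ and its indicial operator is a sum of terms $x^{\max(1,|\alpha|)}c(x,y)(x\pa_x)^j\pa_y^\alpha$ with $|\alpha|\leq 2$. The recursion in Lemma~\ref{LemmaImp} thus costs one $y$-derivative for each unit of $\Re z$. It gives polynomial bounds for $k$ derivatives of $\hat v$, away from $S$, in $\Re z<N-\Gamma-k-2$. Near the root $z=2 i\sigma$, where $\hat v$ is holomorphic, we use the maximum principle here. Since $N$ is arbitrary, the claim follows.

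  \pfstep{(2) Behavior at null infinity.} Choose $C\geq 2$ so that $u$ is conormal of weight $-C$ in both $\rho$ and $x$. Suppose that $u$ is conormal of weight $-C$ in $\rho$ with values in $\cO^\beta$, as is the case for $\beta=-C$. By the equation, $(x\pa_x-2\rho\pa_\rho)(x\pa_x-p)u$ has the same property with $\beta+1$ in place of $\beta$.

  Take Mellin transforms in $\rho$ and $x$. For $\Im\sigma>C$ and $\Re z\geq-C-1$, we have $|z-2 i\sigma|\geq 1$, and $(z-p)^{-1}$ is singular only on $S$. Hence $u$ takes values in $\cO^{\beta+1}$. By induction, $u$ is conormal of weight $-C$ in $\rho$ with values in $\cO$.

  \pfstep{(3) Iteration.} Let $f=\cW u$, and expand the coefficients of $\rho x\cW'$ in Taylor series in $\rho$. For each $l$, and for $\Im\sigma\gg 1$, we obtain
  \[
    u^\sharp(\sigma)=R(\sigma)\Bigl(f^\sharp(\sigma)-\sum_{k=1}^{l-1}P_k(\sigma+i k)\,u^\sharp(\sigma+i k)-r_l(\sigma)\Bigr).
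  \]
  Here the $P_k\in\Diff_0^2$ are polynomial in $\sigma$. The function $r_l$ is holomorphic in $\Im\sigma>C-l$ with values in $\cO$, and it decays rapidly as $|\Re\sigma|\to\infty$.

  Since $\cZ-i\subset\cZ$, we have $\Omega_0+i\subset\Omega_0$. The formula therefore continues $u^\sharp$, one strip at a time, to all of $\Omega_0$, with poles in $\cR-i\N_0$. By step (1), the continuation decays rapidly as $|\Re\sigma|\to\infty$ in every strip. In the inversion formula $u=\frac{1}{2\pi}\int_{\Im\sigma\gg 1}\rho^{i\sigma}u^\sharp(\sigma)\,\dd\sigma$, we may thus deform the contour to the union of $c_\Gamma$ and two rays in $\Im\sigma=-\Gamma$. The integrals over the rays give the remainder in~\eqref{EqIExp}.
\end{proof}

\end{document}
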